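\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Conformal embeddings without Teichm\"uller theory]{Conformal embeddings
in pseudo-Riemannian manifolds without Teichm\"uller theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Boukholkhal: a spacelike embedding of a
closed orientable surface in a pseudo-Riemannian manifold is a uniform limit of
smooth embeddings inducing any prescribed conformal structure. The new surface
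is a single normal graph over the old one, and one application of Schauder's
fixed point theorem selects both the graph and its conformal parametrization.
The argument is the same in every genus, signature and codimension. We also
give a short proof, with an explicit constant, of his rigidity theorem for
negatively curved surfaces in quotients of the solid timelike cone.
\end{abstract}

\maketitle

\section{Introduction}

A surface in Euclidean $3$-space inherits a conformal structure, and Klein asked
whether all Riemann surfaces arise in this way. The answer is yes. It was
obtained for tori by Garsia and Rodemich \cite{GR}, for closed surfaces by
Garsia \cite{Garsia}, and for open surfaces by R\"uedy \cite{Ruedy}. Ko
\cite{Ko} replaced the Euclidean space by an orientable Riemannian manifold. In
a pseudo-Riemannian manifold $(M,h)$, the question makes sense for
\emph{spacelike} embeddings, those $f$ for which $f^*h$ is positive definite. It
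was settled by Boukholkhal \cite{Bou}, and our purpose is to give a simpler
proof of his result.

\begin{theorem}\label{T1}
Let $(\Sigma,g)$ be a closed orientable Riemannian surface, and let $f$ be a
smooth spacelike embedding of $\Sigma$ in a pseudo-Riemannian manifold $(M,h)$
of dimension at least $3$. For every $\varepsilon>0$ there is a smooth spacelike
embedding $F:\Sigma\to M$ such that:
\begin{itemize}
\item $F^*h=\lambda g$ for a smooth positive function $\lambda$;
\item $\dist(F(x),f(x))\le\varepsilon$ for all $x\in\Sigma$.
\end{itemize}
\end{theorem}

\begin{remark}
Here $\dist$ comes from an arbitrary auxiliary Riemannian metric on $M$. The
metric $h$ is allowed to be positive definite.
\end{remark}

The proof in \cite{Bou} has two parts. The first follows Nash and Kuiper
\cite{Nash,Kuiper}: the defect of the metric is split into squares of linear
forms, which are removed by successive corrugations, each applied to the result
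of the previous one. The second uses uniformization, the Teichm\"uller distance,
a parametrization of Teichm\"uller space by metrics (explicit in genus one, given
by the slice theorem of \cite{FT} in higher genus) and Brouwer's theorem. We
replace both parts.

\begin{itemize}
\item \emph{One graph replaces the sequence of corrugations.} For the right
conformal factor, the defect has rank at most one. An explicit zigzag in the
normal direction then removes it, up to an error that is small in $L^p$. There
is no induction, and the result is embedded because it is a graph.
\item \emph{One linear operator replaces Teichm\"uller theory.} By inverting
$1+\dbar\dbar^*$, we split any error into a term $\dbar v$, which is absorbed by
sliding the surface along the vector field $v$, and a term lying in a compact
set, which is absorbed by changing the target of the zigzag. We never form the
quotient by diffeomorphisms, so the genus plays no role. The reparametrization
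is part of the unknown and is small by construction, which gives the second
assertion of Theorem \ref{T1} with no further work.
\end{itemize}

Several ingredients are borrowed. Saw-tooth normal deformations that are almost
conformal outside a small set go back to Garsia \cite{Garsia}. The plan of
approximating a whole family of structures and concluding by a fixed point is
that of \cite{GR,Garsia}, and is followed in \cite{Ruedy,Ko,Bou}, where it is
carried out in Teichm\"uller space. The use of an exponent slightly above $2$
for the Beltrami equation is due to Bojarski \cite{Boj} (see
\cite[Chapter V]{Ahlfors}), and normalizing a complex structure by the
exponential of a vector field is a device of Kuranishi \cite{Kur}. Our
contribution is the fixed point problem of Section \ref{S4}, together with a
form of the zigzag that works for any compact family of continuous structures
and for either sign of the normal. Besides basic differential geometry, we quote
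only isothermal coordinates, Weyl's lemma, linear elliptic theory in Sobolev
spaces, and the theorems of Riesz--Thorin and Schauder--Tychonoff.

\medskip

The main example in \cite{Bou} is built from the cone
$$\mathcal{T}=\{(x,y,z)\in\R^{2,1} \mid z>\sqrt{x^2+y^2}\}.$$
Let $\Sigma$ have genus at least $2$, and let $\Gamma\cong\pi_1(\Sigma)$ be a
cocompact lattice in $SO^\circ(2,1)$. The hyperboloid $\Hyp^2\subset\mathcal T$
gives a spacelike hyperbolic surface $(\Hyp^2/\Gamma,h_\Gamma)$ in
$\mathcal T/\Gamma$, so by Theorem \ref{T1} every conformal structure on
$\Sigma$ is realized in $\mathcal T/\Gamma$. The second theorem of \cite{Bou}
shows that this flexibility is lost for surfaces of negative curvature. We
reprove it with an explicit constant.

\begin{theorem}\label{T2}
Let $D$ be the diameter of $\Hyp^2/\Gamma$ and let $C=\cosh^2D$. Let $g$ be a
negatively curved metric induced by a smooth spacelike embedding of $\Sigma$ in
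$\mathcal T/\Gamma$, and identify $\Sigma$ with $\Hyp^2/\Gamma$ by radial
projection. Then, after multiplying $g$ by a constant,
$$\frac1C\,h_\Gamma\le g\le C\,h_\Gamma .$$
\end{theorem}

\begin{corollary}\label{C2}
The conformal structures of these metrics, marked by the radial projection, form
a relatively compact subset of Teichm\"uller space.
\end{corollary}

Closely related bi-Lipschitz estimates for convex Cauchy hypersurfaces in flat
spacetimes were obtained earlier by Belraouti \cite[Sections 4.1 and 5.1]{Bel}.

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{S2} constructs the almost conformal graphs.
\item Section \ref{S3} contains two lemmas on vector fields and the operator
$\dbar$.
\item Section \ref{S4} deduces Theorem \ref{T1}.
\item Section \ref{S5}, which is independent of the others, proves Theorem
\ref{T2} and Corollary \ref{C2}.
\end{itemize}

\section{Almost conformal graphs}\label{S2}

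Until the end of Section \ref{S4} we fix $f$ and $g$ as in Theorem \ref{T1}. The
components of $\Sigma$ have disjoint compact images and can be treated
separately, so we take $\Sigma$ connected and oriented. Multiplying $g$ by a
constant, we assume that its curvature satisfies $K\le4$. Norms, integrals and
covariant derivatives on $\Sigma$ refer to $g$. Endomorphisms and quadratic
forms carry the operator norm.

The metric $g$ and the orientation make $T\Sigma$ a complex line bundle. A real
endomorphism $A$ of $T_x\Sigma$ is the sum of a complex linear part $A^+$ and an
antilinear part $A^-$, and
$$|A|=|A^+|+|A^-|,\qquad \det A=|A^+|^2-|A^-|^2 .$$
These parts range over two Hermitian line bundles $E^+$ and $E^-$, and $E^-$
consists of the symmetric traceless endomorphisms. Taking a positive square
root, we see that every inner product $\gamma$ on $T_x\Sigma$ is a multiple of
$$g_\mu:=g\big((I+\mu)\,\cdot\,,(I+\mu)\,\cdot\,\big)$$
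for a unique $\mu\in E^-_x$ with $|\mu|<1$. This is the \emph{Beltrami
coefficient} $\mu(\gamma)$. It is a smooth function of $\gamma$.

\subsection{Local construction}
Let $Q\subset\Sigma$ be a closed coordinate square, and let $\chi:Q\to[0,1]$ be
smooth and supported in the interior of $Q$. Given $\eta>0$, choose a smooth,
even, periodic function $s:\R\to\R$ such that $|s'|\le1$ and the mean value $m$
of $1-s'^2$ is at most $\eta$. A triangular wave with slightly rounded corners
will do. For a linear function $\ell$ of the coordinates and for $N\ge1$, put
\begin{equation}\label{zigzag}
u=\frac1N\,\chi\,s(N\ell),\qquad \theta=\chi^2s'(N\ell)^2\in[0,\chi^2].
\end{equation}

\begin{lemma}\label{local}
Uniformly for $\ell$ in a bounded set, we have $u=O(1/N)$ and
$$du^2=\theta\,d\ell^2+O(1/N),\qquad
\int_Q(\chi^2-\theta)|d\ell|^2\le\eta\int_Q|d\ell|^2+O(1/N).$$
For fixed $N$, the function $u\in C^1(Q)$ depends only on the quadratic form
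$d\ell^2$, and it does so continuously.
\end{lemma}

\begin{proof}
The bound on $u$ is clear, and $du=\chi s'(N\ell)\,d\ell+O(1/N)$ gives the
formula for $du^2$. Write $1-s'^2=m+\rho'$ with $\rho$ periodic. Integrating by
parts,
$$\int_Q(\chi^2-\theta)|d\ell|^2
=m\int_Q\chi^2|d\ell|^2-\frac1N\int_Q\rho(N\ell)\dv(\chi^2\nabla\ell),$$
which gives the inequality. Since $s$ is even, $\ell$ and $-\ell$ define the
same $u$. Finally, if $d\ell_i^2\to d\ell^2$, then $\pm\ell_i\to\ell$ for
suitable signs, so the corresponding functions converge in $C^1$.
\end{proof}

\subsection{Global construction}
We now place such zigzags side by side.

\begin{proposition}\label{global}
There is $k<1$, depending only on $f^*h$ and $g$, with the following property.
Let $B\subset C^0(E^-)$ be a compact set of sections with $|\nu|\le\frac12$, let
$1\le p<\infty$ and let $\delta>0$. Then there are smooth spacelike embeddings
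$f_\nu:\Sigma\to M$, for $\nu\in B$, such that, with $\mu_\nu:=\mu(f_\nu^*h)$:
\begin{itemize}
\item the map $\nu\mapsto\mu_\nu$ is continuous from $B$ to $C^0(E^-)$;
\item $\|\mu_\nu\|_\infty\le k$ and $\|\mu_\nu-\nu\|_p\le\delta$;
\item $\dist(f_\nu(x),f(x))\le\delta$ for all $x\in\Sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The defect.} The normal bundle of $f$ is nondegenerate, of positive rank
and of constant signature. So we can fix a sign $e=\pm1$ such that near every
point there is a smooth normal field $n$ with $h(n,n)=e$. For $\nu\in E^-_x$
with $|\nu|\le\frac12$, let $\lambda_\nu>0$ be the larger eigenvalue of $f^*h$
with respect to $g_\nu$ if $e=1$, and the smaller one if $e=-1$. Then
$$q_\nu:=e\,(\lambda_\nu g_\nu-f^*h)$$
is nonnegative of rank at most one, so it is the square of a linear form. It
depends continuously on $(x,\nu)$.

As $x$, $\nu$ and $\theta\in[0,1]$ vary, the forms
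\begin{equation}\label{segment}
f^*h+e\,\theta q_\nu=(1-\theta)f^*h+\theta\lambda_\nu g_\nu
\end{equation}
fill a compact set of inner products. Fix $\eta_0\in(0,1)$ so small that the
forms within $2\eta_0$ of one of these, in the same fibre, are still positive
definite. They make up a compact set $\mathcal K$. On $\mathcal K$, the map
$\gamma\mapsto\mu(\gamma)$ is Lipschitz and its norm is bounded by some $k<1$.
This number, like the constants $C$ below, depends only on $f^*h$ and $g$.

\emph{The graph.} Let $0<\eta\le\eta_0$. Choose finitely many disjoint closed
coordinate squares $Q_j$, each carrying a normal field $n$ as above, whose
complement has area less than $\eta$. For $\nu\in B$, let $\pm\ell_{j,\nu}$ be
the linear functions of the coordinates such that $d\ell_{j,\nu}^2=q_\nu$ at the
centre of $Q_j$. The fields $q_\nu$ are equicontinuous, because $B$ is compact.
After subdividing the squares and shrinking the pieces slightly, we may
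therefore also assume that
\begin{equation}\label{freeze}
|q_\nu-d\ell_{j,\nu}^2|\le\eta\quad\text{on }Q_j,\text{ for all }j
\text{ and all }\nu\in B.
\end{equation}
Choose a smooth $\chi:\Sigma\to[0,1]$, supported in the interiors of the
squares, with $\int_\Sigma(1-\chi^2)\le\eta$. Define $u_\nu$ and $\theta_\nu$ on
each $Q_j$ by \eqref{zigzag} with $\ell=\ell_{j,\nu}$, extend them by zero, and
set
$$f_\nu(x)=\exp^h_{f(x)}\big(u_\nu(x)\,n(x)\big).$$
All the estimates that follow are uniform in $\nu\in B$. The smooth normal field
$u_\nu n$ is $O(1/N)$. So for large $N$, the map $f_\nu$ is a section of a fixed
tubular neighbourhood of $f(\Sigma)$, hence an embedding, and it is
$\delta$-close to $f$.

\emph{The induced metric.} Over $Q_j$, the pullback of $h$ by
$(x,y)\mapsto\exp^h_{f(x)}(y\,n(x))$ is $f^*h+e\,dy^2+O(|y|)$. Since $du_\nu$ is
bounded, we get $f_\nu^*h=f^*h+e\,du_\nu^2+O(1/N)$. By Lemma \ref{local} and
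\eqref{freeze}, for large $N$,
$$\big|f_\nu^*h-(f^*h+e\,\theta_\nu q_\nu)\big|\le2\eta\quad\text{on }\Sigma .$$
Thus $f_\nu^*h$ takes its values in $\mathcal K$, so $f_\nu$ is spacelike and
$|\mu_\nu|\le k$. The continuity of $\nu\mapsto\mu_\nu$ follows from the last
assertion of Lemma \ref{local}.

For $\theta=1$, the form \eqref{segment} has Beltrami coefficient $\nu$. The
Lipschitz bound therefore gives
$$|\mu_\nu-\nu|\le C\big((1-\theta_\nu)|q_\nu|+2\eta\big).$$
By \eqref{freeze} and Lemma \ref{local} again,
$$\int_\Sigma(1-\theta_\nu)|q_\nu|
\le\int_\Sigma(1-\chi^2)|q_\nu|
+\sum_j\int_{Q_j}(\chi^2-\theta_\nu)\big(|d\ell_{j,\nu}|^2+\eta\big)
\le C\eta+O(1/N).$$
Since $|\mu_\nu-\nu|\le2$, we have
$\|\mu_\nu-\nu\|_p^p\le2^{p-1}\|\mu_\nu-\nu\|_1$. This is at most $\delta^p$ if
we take first $\eta$ small and then $N$ large.
\end{proof}

\section{Some elliptic theory}\label{S3}

For a vector field $v$ on $\Sigma$, we view $\nabla v$ as the endomorphism
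$X\mapsto\nabla_Xv$ and put
$$\partial v=(\nabla v)^+,\qquad \dbar v=(\nabla v)^- .$$
Both operators are complex linear, and $\dbar$ is the Cauchy--Riemann operator
of $T\Sigma$. Let $\dbar^*$ be its formal adjoint. The operator
$1+\dbar\dbar^*$ on sections of $E^-$ is elliptic of order two, formally
self-adjoint and injective. On a closed manifold, such an operator is an
isomorphism $W^{2,p}\to L^p$ for $1<p<\infty$ (see \cite[Appendix]{Besse}). We
thus have bounded operators
$$S=(1+\dbar\dbar^*)^{-1}:L^p(E^-)\to W^{2,p}(E^-),\qquad
P=\dbar^*S:L^p(E^-)\to W^{1,p}(T\Sigma),$$
which satisfy
\begin{equation}\label{split}
\sigma=\dbar P\sigma+S\sigma .
\end{equation}

\begin{lemma}\label{norm}
For every $k\in[0,1)$ there are $p>2$ and $\kappa<1$ such that
$k\,\|\partial P\sigma\|_p\le\kappa\,\|\sigma\|_p$ for all $\sigma\in L^p(E^-)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be smooth and let $v=P\sigma$. Integrating Bochner's identity
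$$\dv\big((\dv v)\,v-\nabla_vv\big)=2\det\nabla v-K|v|^2$$
and using $K\le4$, we find
$$\|\partial v\|_2^2=\|\dbar v\|_2^2+\frac12\int_\Sigma K|v|^2
\le\|\dbar v\|_2^2+2\|v\|_2^2+\|S\sigma\|_2^2=\|\sigma\|_2^2 .$$
The last equality follows from \eqref{split}, since
$\langle\dbar v,S\sigma\rangle_{L^2}=\|v\|_2^2$. So $\partial P$ has norm at
most $1$ on $L^2$, and it has a finite norm $c$ on $L^4$. Trivialize $E^\pm$ by
measurable unit sections. By the Riesz--Thorin theorem, the norm of $\partial P$
on $L^p$ is at most $c^{2-4/p}$ for $2<p<4$, and this bound tends to $1$ as
$p\to2$.
\end{proof}

We now turn vector fields into maps, using the exponential map of $g$. Let
$\xi\in T_x\Sigma$, and let $Y$ be a Jacobi field along $t\mapsto\exp_x(t\xi)$.
Identifying tangent spaces by parallel transport along this geodesic, we have
$$Y(1)=a(\xi)\,Y(0)+b(\xi)\,Y'(0),$$
where the endomorphisms $a(\xi)$ and $b(\xi)$ of $T_x\Sigma$ depend smoothly on
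$\xi\in T\Sigma$. The curvature term in the Jacobi equation is quadratic in
$\xi$, so both are $I+O(|\xi|^2)$.

Let $v\in W^{1,p}(T\Sigma)$ with $p>2$. Then $v$ is continuous, and
$\varphi_v(x):=\exp_xv(x)$ is a continuous map of class $W^{1,p}$. By the chain
rule, $d\varphi_v$ is almost everywhere equal to
$$A(v):=a(v)+b(v)\nabla v$$
followed by parallel transport. For $\|v\|_\infty\le1$, we have
\begin{equation}\label{taylor}
A(v)=I+\nabla v+R(v),\qquad |R(v)|\le C|v|^2(1+|\nabla v|),
\end{equation}
where $C$ depends only on $g$.

\begin{lemma}\label{weyl}
Let $\gamma$ be a smooth metric on $\Sigma$, and let $v\in W^{1,p}(T\Sigma)$
with $p>2$. If
$$A(v)^-=A(v)^+\mu(\gamma)\quad\text{almost everywhere},$$
then $\varphi_v$ is a smooth conformal diffeomorphism from $(\Sigma,\gamma)$ to
$(\Sigma,g)$.
\end{lemma}

\begin{proof}
The hypothesis says that $A(v)=A(v)^+(I+\mu(\gamma))$. The map $I+\mu(\gamma)$
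preserves orientation and is conformal from $\gamma$ to $g$, while $A(v)^+$ and
parallel transport are complex linear for $g$. Hence, in isothermal coordinates
for $\gamma$ and for $g$, the map $\varphi_v$ is a weak solution of the
Cauchy--Riemann equations. By Weyl's lemma it is holomorphic. The maps
$\varphi_{tv}$ join it to the identity, so it has degree one. A holomorphic map
of degree one between closed connected Riemann surfaces is a biholomorphism.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

We look for a target $\nu$ and a vector field $v$ such that Lemma \ref{weyl}
applies to $\gamma=f_\nu^*h$. Both will be read off from a single section
$\sigma$, which we find by the following classical result
\cite[Theorem V.10.5]{DS}.

\begin{theorem*}[Schauder--Tychonoff]
A continuous map of a nonempty compact convex subset of a Hausdorff locally
convex space into itself has a fixed point.
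\end{theorem*}

\subsection{The fixed point problem}
Take $k$ from Proposition \ref{global}, and then $p$ and $\kappa$ from Lemma
\ref{norm}. In this section, $C$ denotes constants that may depend on $f$, $g$,
$p$ and $\dist$, but not on the small number $r>0$ chosen below.

Let $\mathcal B_r$ be the closed ball of radius $r$ about $0$ in $L^p(E^-)$,
with the \emph{weak} topology. It is convex, compact and metrizable, since $L^p$
is reflexive and separable. To $\sigma\in\mathcal B_r$ we associate
$$v=P\sigma,\qquad \nu=-S\sigma .$$
As $p>2$, the inclusion $W^{1,p}\subset C^0$ is compact. So $v$ and $\nu$ depend
continuously on $\sigma\in\mathcal B_r$ in the uniform norm, and
\begin{equation}\label{small}
\|v\|_\infty+\|\nabla v\|_p+\|\nu\|_\infty\le Cr .
\end{equation}
We take $r$ so small that the right side is at most $\frac12$. Proposition
\ref{global} then applies to the compact set $B=-S(\mathcal B_r)$ with
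$\delta=r^2$, and provides $f_\nu$ and $\mu_\nu$. Define
$$G(\sigma)=\sigma-A(v)^-+A(v)^+\mu_\nu\ \in L^p(E^-).$$

\begin{lemma}\label{G}
For small $r$, the map $G$ sends $\mathcal B_r$ continuously into itself.
\end{lemma}

\begin{proof}
By \eqref{split}, we have $\dbar v=\sigma+\nu$. So \eqref{taylor} gives
$$A(v)^-=\sigma+\nu+R(v)^-,\qquad A(v)^+=I+\partial v+R(v)^+,$$
and hence
$$G(\sigma)=(\mu_\nu-\nu)+(\partial v)\,\mu_\nu
+\big(R(v)^+\mu_\nu-R(v)^-\big).$$
In $L^p$, the first term has norm at most $r^2$. The second has norm at most
$k\|\partial P\sigma\|_p\le\kappa r$. The third has norm at most
$\|R(v)\|_p\le Cr^2$, by \eqref{taylor} and \eqref{small}. Therefore
$$\|G(\sigma)\|_p\le\kappa r+(1+C)r^2\le r$$
for small $r$.

Suppose that $\sigma_i\to\sigma$ weakly in $\mathcal B_r$. Then $v_i\to v$ and
$\nu_i\to\nu$ uniformly, so $a(v_i)$, $b(v_i)$ and $\mu_{\nu_i}$ converge
uniformly to $a(v)$, $b(v)$ and $\mu_\nu$. Also $\nabla v_i\to\nabla v$ weakly
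in $L^p$. Multiplication by a uniformly convergent sequence preserves weak
convergence. Hence $A(v_i)\to A(v)$ and $G(\sigma_i)\to G(\sigma)$ weakly.
\end{proof}

\subsection{The conformal embedding}
By Lemma \ref{G} and the Schauder--Tychonoff theorem, $G$ has a fixed point
$\sigma$. The associated $v$ and $\nu$ satisfy $A(v)^-=A(v)^+\mu_\nu$. By Lemma
\ref{weyl}, $\varphi=\varphi_v$ is a smooth conformal diffeomorphism from
$(\Sigma,f_\nu^*h)$ to $(\Sigma,g)$. Thus
$$F=f_\nu\circ\varphi^{-1}$$
is a smooth spacelike embedding, and $F^*h$ is a positive multiple of $g$ at
every point. Finally, $\varphi$ moves points by at most $\|v\|_\infty\le Cr$,
and $f$ is Lipschitz. So at every point $y=\varphi(x)$ of $\Sigma$,
$$\dist(F(y),f(y))\le\dist(f_\nu(x),f(x))+\dist\big(f(x),f(\varphi(x))\big)
\le r^2+Cr .$$
This is at most $\varepsilon$ for small $r$, and Theorem \ref{T1} is proved.
\qed

\section{Proof of Theorem \ref{T2}}\label{S5}

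The radial projection $\mathcal T/\Gamma\to\Hyp^2/\Gamma$ has timelike fibres.
Its restriction to the closed spacelike surface $\Sigma$ is therefore a local
diffeomorphism, hence a covering. The two surfaces have the same nonzero Euler
characteristic, so this covering is a diffeomorphism. The lift of the surface to
$\mathcal T$ is thus parametrized by
$$X(x)=\frac{x}{w(x)},\qquad x\in\Hyp^2,$$
where $w$ is smooth, positive and $\Gamma$-invariant. After a homothety of
$\mathcal T$, which multiplies $g$ by a constant, we have $\min w=1$. From now
on, norms and Hessians refer to $h_\Gamma$. The induced metric is
\begin{equation}\label{radial}
g=w^{-4}\,(w^2h_\Gamma-dw^2),
\end{equation}
and in particular $|dw|<w$.

\begin{lemma}\label{ode}
Along every unit speed geodesic $x(t)$ of $\Hyp^2$, the function $w(t)=w(x(t))$
satisfies
$$w(t)\le w(0)\cosh t+w'(0)\sinh t\qquad\text{for }t\ge0 .$$
\end{lemma}

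\begin{proof}
We have $x''=x$ and $x=wX$, so
$$wX''+2w'X'=(w-w'')X .$$
Take the product with a unit normal $n$ of the surface. As $X$ and $n$ are both
timelike, $\langle X,n\rangle\ne0$. So the second fundamental form is a nonzero
multiple of $w\,h_\Gamma-\nabla^2w$. By the Gauss equation in $\R^{2,1}$, the
curvature of $g$ is minus the determinant of the shape operator. Hence
$w\,h_\Gamma-\nabla^2w$ is everywhere definite. It is positive at a maximum of
$w$, so it is positive everywhere, and $w''\le w$. The lemma follows, because
\[
w(t)=w(0)\cosh t+w'(0)\sinh t+\int_0^t\sinh(t-\tau)\,(w''-w)(\tau)\,d\tau .
\qedhere
\]
\end{proof}

We apply Lemma \ref{ode} twice. Every point lies within distance $D$ of a
minimum of $w$, and geodesics issued from the minima give
$$1\le w\le\cosh D .$$
Next, start at any point in a direction where $w'(0)=-|dw|$, and stop at the
time $t$ with $\tanh t=|dw|/w$. With $w$ and $|dw|$ evaluated at the starting
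point, we obtain
$$1\le w\cosh t-|dw|\sinh t=\sqrt{w^2-|dw|^2}.$$
Inserting these bounds in \eqref{radial} gives
$$(\cosh D)^{-4}\,h_\Gamma\le w^{-4}h_\Gamma\le g\le w^{-2}h_\Gamma
\le h_\Gamma .$$
Multiplying $g$ by $\cosh^2D$ proves Theorem \ref{T2}. \qed

\begin{proof}[Proof of Corollary \ref{C2}]
By Theorem \ref{T2}, the radial projection is $C$-quasiconformal. The structures
in question thus lie in the closed ball of radius $\frac12\log C$ about
$h_\Gamma$ for the Teichm\"uller distance, and this ball is compact.
\end{proof}

\end{document}
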